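# Vietoris coalgebras are dual to a variety: a proof by two compactness arguments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini and Di Liberti proved that the opposite of the category of coalgebras for the classical, convex, upper or lower Vietoris functor is monadic over Set. We give one short proof for all four functors, starting from Nachbin's ordered Tietze theorem. The proof includes the monadicity theorems for compact Hausdorff and compact ordered spaces, which the original proof takes as input. It also gives explicit axioms for the modal operators: ten equations in the convex case and four in the others.

## 1. The theorem

### The functors

A *compact ordered space* is a compact Hausdorff space with a closed partial order. With continuous monotone maps, these spaces form the category $\mathsf{CompOrd}$. We regard the category $\mathsf{CH}$ of compact Hausdorff spaces as the full subcategory of trivially ordered spaces.

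As usual, we identify $\mathsf{CompOrd}$ with the category $\mathsf{StComp}$ of stably compact spaces and perfect maps [G, §VI-6]. The stably compact topology of $X$ consists of its open upsets, and its compact saturated sets are the closed upsets. The words "open" and "closed" refer to the compact Hausdorff topology of $X$.

Write $[U]=\{K: K\subseteq U\}$ and $\langle U\rangle=\{K:K\cap U\ne\varnothing\}$. The table defines the four endofunctors $F$ and their base categories $\mathsf B$. It also assigns to each a set $\Lambda$ of operator symbols.

| $F$ | $\mathsf B$ | points $K$ of $FX$ | subbasis | $Ff(K)$ | $\Lambda$ |
|---|---|---|---|---|---|
| $\mathbb V$ | $\mathsf{CH}$ | closed sets | $[U],\langle U\rangle$; $U$ open | $f[K]$ | any nonempty subset of $\{\Box,\Diamond\}$ |
| $\mathbb V^c$ | $\mathsf{CompOrd}$ | closed order-convex sets | $[U],\langle U\rangle$; $U$ an open upset or open downset | ${\uparrow}f[K]\cap{\downarrow}f[K]$ | $\{\Box,\Diamond\}$ |
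| $\mathbb V^\uparrow$ | $\mathsf{StComp}$ | closed upsets | $[U]$; $U$ an open upset | ${\uparrow}f[K]$ | $\{\Box\}$ |
| $\mathbb V^\downarrow$ | $\mathsf{StComp}$ | closed downsets | $\langle U\rangle$; $U$ an open upset | ${\downarrow}f[K]$ | $\{\Diamond\}$ |

The empty set is always included. The order on $\mathbb V^cX$ is the Egli–Milner order: $K\le L$ iff $L\subseteq{\uparrow}K$ and $K\subseteq{\downarrow}L$. In the last two rows, the subbasis generates the stably compact topology of $FX$.

### The algebras

Let $I=[0,1]$, and let $CX$ be the set of continuous monotone maps $X\to I$. For $X\in\mathsf{CH}$ these are all the continuous maps.

A cube $I^J$ is an object of $\mathsf B$, with the trivial order if $\mathsf B=\mathsf{CH}$ and the product order otherwise. In either case, for $X\in\mathsf B$, a map $X\to I^J$ is a morphism iff all its coordinates belong to $CX$.

Let $\Sigma$ be the signature whose $n$-ary symbols, for $0\le n\le\omega$, are the elements of $C(I^n)$. Let $\mathcal A$ be the variety of $\Sigma$-algebras satisfying all equations true in $I$. Each $CX$ is a subalgebra of $I^X$, so it belongs to $\mathcal A$. The signature contains the constants, $\wedge$, $\vee$, and the two maps
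$$\tau_0(t)=\min(2t,1),\qquad \tau_1(t)=\max(2t-1,0).$$

Consider the following axioms, where $i=0,1$ and $s\le t$ abbreviates $s\wedge t=s$:
$$\Box1=1,\qquad \Box(a\wedge b)=\Box a\wedge\Box b,\qquad \Box\tau_i a=\tau_i\Box a, \tag{1}$$
$$\Diamond0=0,\qquad \Diamond(a\vee b)=\Diamond a\vee\Diamond b,\qquad \Diamond\tau_i a=\tau_i\Diamond a, \tag{2}$$
$$\Diamond a\wedge\Box b\le\Diamond(a\wedge b),\qquad \Box(a\vee b)\le\Box a\vee\Diamond b. \tag{3}$$
Let $E_\Lambda$ be (1) if $\Lambda=\{\Box\}$, (2) if $\Lambda=\{\Diamond\}$, and (1)–(3) if $\Lambda=\{\Box,\Diamond\}$. Let $\mathcal A_\Lambda$ be the variety obtained from $\mathcal A$ by adding the unary symbols in $\Lambda$ and the equations $E_\Lambda$.

For closed $K\subseteq X$ and $a\in CX$, put
$$\Box_Ka=\inf a[K],\qquad \Diamond_Ka=\sup a[K],$$
with $\inf\varnothing=1$ and $\sup\varnothing=0$.

**Theorem.** *For each row of the table there is an equivalence*
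$$\mathsf{CoAlg}(F)^{\mathrm{op}}\simeq\mathcal A_\Lambda .$$
*It sends a coalgebra $\gamma\colon X\to FX$ to $CX$ with the operators*
$$(\lambda a)(x)=\lambda_{\gamma(x)}a\qquad(\lambda\in\Lambda),$$
*and a morphism $f$ to $a\mapsto a\circ f$. In particular, the functor $\mathsf{CoAlg}(F)^{\mathrm{op}}\to\mathsf{Set}$ given by $(X,\gamma)\mapsto CX$ is monadic.*

This contains the main results of Abbadini and Di Liberti [AD, Theorems 2.9, 3.29 and 4.15], with the same functor to $\mathsf{Set}$. It also contains their result [AD, §5] that the algebraic theories arise by adjoining $\Box$, $\Diamond$ or both.

## 2. Earlier proofs and what is new

**The base categories.** Duskin [Ds] proved that $\mathsf{CH}^{\mathrm{op}}$ is monadic over $\mathsf{Set}$, and Abbadini [A1] proved the same for $\mathsf{CompOrd}^{\mathrm{op}}$. The shortest earlier proof of the latter that I know is due to Abbadini and Reggio [AR]. It uses the categorical characterisation of varieties, computes pushouts of embeddings, classifies equivalence corelations, and proves them effective by Zorn's lemma.

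**The four functors.** The only earlier proof that I know covering all four is [AD]. It shows that the functors preserve codirected limits and coreflexive equalisers. It then combines the free-algebra chain, a theorem on composites of monadic functors, and the two base theorems. A separate Stone–Weierstrass argument shows that $\Box$ and $\Diamond$ generate the theory. The resulting modal axioms are all valid identities of modal depth one.

**Special cases.** For $\mathbb V^\downarrow$, and hence by order duality for $\mathbb V^\uparrow$, there is an earlier route [A2, Theorem 8.1]. It combines the base theorem with a description of coalgebras by operators, due to Hofmann, Neves and Nora [HNN]. That description rests on the quantale-enriched duality of Hofmann and Nora [HN]. For $\mathbb V$, representations of closed sets by functionals go back to Shapiro and Radul (see [R]). Bezhanishvili, Carai and Morandi [BCM] gave a duality with modal operators on rings of continuous functions.

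**This paper.** We follow the outline of the route through operators, and prove both of its ingredients directly.

1. Lemma 1 determines the congruences of $CX$ from the cancellation law for distributive lattices. Both base theorems follow at once, without pushouts, corelations or a characterisation of varieties.
2. Lemma 3 characterises the functionals $\Box_K$ and $\Diamond_K$ by one finite-subcover argument. It covers all four functors, including the convex one.

The proof needs no preservation of limits, chain construction, composition of monads, enriched categories or Stone–Weierstrass theorem. It uses no result from the papers just discussed. To my knowledge, the finite list of axioms for the convex case is also new.

Several ingredients are borrowed. The axioms not involving $\tau_i$ are Dunn's axioms for positive modal logic [Dn]. Those involving $\tau_i$ come from Łukasiewicz modal logic; see Hansoul and Teheux [HT]. The use of an infinitary operation to compute limits is due to Isbell [I], and in the ordered setting to [HNN]. The compactness arguments imitate the usual ones for Priestley spaces.

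## 3. Tools

Besides the identification of $\mathsf{StComp}$ with $\mathsf{CompOrd}$, we use two textbook results.

**(V)** A variety given by a set of operations of at most countable arity and a set of equations has free algebras, and its forgetful functor to $\mathsf{Set}$ is monadic [M, Chapter 1].

**(T)** If $K$ is a closed subspace of a compact ordered space $X$, then restriction $CX\to CK$ is surjective [N, Chapter I, Theorems 4 and 6].

Applying (T) to a two-valued function gives the ordered Urysohn lemma:

**(U)** If $D_0,D_1\subseteq X$ are closed and no point of $D_1$ is $\le$ a point of $D_0$, then some $a\in CX$ is $0$ on $D_0$ and $1$ on $D_1$.

In particular, evaluation $X\to I^{CX}$ is a topological and order embedding.

Call a composite of copies of $\tau_0$ and $\tau_1$ a *ramp*. For $0\le k<2^n$, let $u_{n,k}(t)$ be $2^nt-k$ truncated to $[0,1]$. Since $u_{0,0}$ is the identity and $\tau_i\circ u_{n,k}=u_{n+1,2k+i}$, each $u_{n,k}$ is a ramp. Choosing $r<k2^{-n}<(k+1)2^{-n}<s$ gives:

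**(R)** If $r<s$ in $I$, then some ramp is $0$ on a neighbourhood of $[0,r]$ and $1$ on a neighbourhood of $[s,1]$.

## 4. The base duality

**Lemma 1.** *For every congruence $\sim$ of the $\Sigma$-algebra $CX$ there is a closed $K\subseteq X$ such that $a\sim b$ iff $a|_K=b|_K$.*

*Proof.* Put
$$K=\{x: c(x)=d(x)\text{ whenever }c\sim d\}.$$
This set is closed, and congruent functions agree on it. We prove the converse in two steps.

*Step 1.* Call $Z\subseteq X$ *negligible* if any two members of $CX$ that agree outside $Z$ are congruent. The empty set is negligible, as is any subset of a negligible set. We claim that every closed set disjoint from $K$ is negligible.

For $x\notin K$, choose $c\sim d$ with $c(x)<d(x)$. After composing both with a ramp from (R), we may assume that $c=0$ and $d=1$ on an open neighbourhood $U_x$ of $x$.

Suppose that $Z$ is negligible and that $a,b$ agree outside $Z\cup U_x$. Then $a\wedge c$ and $b\wedge c$ agree outside $Z$, and so do $a\vee d$ and $b\vee d$. Since $c\sim d$, we get
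$$a\wedge c\sim b\wedge c,\qquad a\vee c\sim b\vee c.$$
Cancellation in the distributive lattice $CX/{\sim}$ gives $a\sim b$. Thus $Z\cup U_x$ is negligible. By induction, all finite unions of the sets $U_x$ are negligible, and the claim follows by compactness.

*Step 2.* On the closed set
$$\{t\in I^\omega: |t_{n+1}-t_n|\le2^{-n}\text{ for all }n\}$$
the projections converge uniformly. Hence $t\mapsto\lim t_n$ is continuous and monotone there. By (T), it extends to an operation $\delta\in C(I^\omega)$.

Now suppose $a|_K=b|_K$, and put
$$a_n=\max\bigl(b-2^{-n},\ \min(a,\ b+2^{-n})\bigr).$$
This function is continuous and monotone and lies pointwise between $a$ and $b$, so $a_n\in CX$. It agrees with $a$ outside the closed set $\{|a-b|\ge2^{-n}\}$, which misses $K$. Hence $a_n\sim a$ by Step 1. Also $|a_{n+1}-a_n|\le2^{-n}$ and $a_n\to b$ uniformly. Therefore
$$b=\delta(a_0,a_1,\dots)\sim\delta(a,a,\dots)=a.\qquad\blacksquare$$

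**Corollary 2** (Duskin; Abbadini). *The functor $C\colon\mathsf B^{\mathrm{op}}\to\mathcal A$ is an equivalence.*

*Proof. Full and faithful.* Let $h\colon CY\to I$ be a homomorphism. By Lemma 1, its kernel is agreement on a closed set $K$. Since $h(0)\ne h(1)$, there is a point $y\in K$. Each $a\in CY$ has the same image under $h$ as the constant function $h(a)$, so $a(y)=h(a)$. Thus $h$ is evaluation at a point, which is unique by (U).

Given a homomorphism $h\colon CY\to CX$, apply this to $a\mapsto h(a)(x)$ for each $x\in X$. We obtain a unique map $f\colon X\to Y$ with $h(a)=a\circ f$ for all $a$. It is a morphism because $Y\to I^{CY}$ is an embedding.

*Essentially surjective.* By the definition of $\mathcal A$, its free algebra on a set $J$ is the algebra of term functions $I^J\to I$. This subalgebra of $C(I^J)$ is all of $C(I^J)$. Indeed, let $a\in C(I^J)$. By uniform continuity, for each $m\ge1$ finitely many coordinates determine $a$ up to $1/m$. So $a$ depends on only countably many coordinates. Setting the others to $0$ exhibits $a$ as an operation of $\Sigma$ applied to projections.

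Every $A\in\mathcal A$ is therefore a quotient of some $C(I^J)$. By Lemma 1 and (T), $A\cong CK$ for a closed $K\subseteq I^J$. $\blacksquare$

## 5. Hyperspaces are defined by equations

The equations $E_\Lambda$ also make sense for functionals $\lambda\colon CX\to I$, one for each $\lambda\in\Lambda$. Let
$$PX\subseteq I^{\Lambda\times CX}$$
be the set of solutions. Each instance of an equation is a closed condition, so $PX$ is a closed subspace of the cube and hence an object of $\mathsf B$.

**Lemma 3.** *The elements of $PX$ are exactly the families $(\lambda_K)_{\lambda\in\Lambda}$ with $K\in FX$.*

*Proof.* The functionals $\Box_K,\Diamond_K$ satisfy (1) and (2), since the $\tau_i$ are continuous and monotone and fix $0$ and $1$. The inequalities (3) are trivial for $K=\varnothing$. Otherwise, evaluate at a point of $K$ where $a$ is largest, respectively smallest.

Conversely, take a solution, first for $\Lambda=\{\Box,\Diamond\}$. Both functionals are monotone, by (1) and (2). Put
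$$K=\{x:\ \Box a\le a(x)\le\Diamond a\ \text{ for all }a\in CX\}.$$
This set is closed and convex, and $\Diamond_K\le\Diamond$.

Suppose that $\Diamond_Ka<\Diamond a$ for some $a$. Both $\Box$ and $\Diamond$ commute with ramps. So, after composing $a$ with a ramp from (R), we may assume that $\Diamond a=1$ and that $a=0$ on an open set $W\supseteq K$.

Each $x\notin K$ satisfies $\Diamond b<b(x)$ for some $b$, or $c(x)<\Box c$ for some $c$. Using (R) again, we obtain either

- a function $b$ with $\Diamond b=0$ and $b=1$ near $x$, or
- a function $c$ with $\Box c=1$ and $c=0$ near $x$.

Finitely many of these neighbourhoods cover $X\setminus W$. Now let $b$ be the join of the corresponding functions of the first kind, and $c$ the meet of those of the second kind. (An empty join is $0$ and an empty meet is $1$.) Then $\Diamond b=0$ and $\Box c=1$.

At every point of $X$ we have $a=0$, $c=0$ or $b=1$. Hence $a\wedge c\le b$, and (3) gives the contradiction
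$$1=\Diamond a\wedge\Box c\le\Diamond(a\wedge c)\le\Diamond b=0.$$
Thus $\Diamond=\Diamond_K$.

Reversing the orders of $X$ and $I$ interchanges (1) with (2), and interchanges the two inequalities in (3). So the same argument gives $\Box=\Box_K$.

If $\Lambda=\{\Diamond\}$, omit the condition $\Box a\le a(x)$ from the definition of $K$. Then $K$ is a closed downset, no functions $c$ arise, and $a\le b$ gives the contradiction. The case $\Lambda=\{\Box\}$ is order dual. $\blacksquare$

It remains to check that the orders and topologies match.

**Lemma 4.** *The map $e\colon FX\to PX$, $K\mapsto(\lambda_K)_{\lambda\in\Lambda}$, is an isomorphism in $\mathsf B$.*

*Proof.* It is onto by Lemma 3. For closed $K,L$ we have
$$\Box_K\le\Box_L\iff L\subseteq{\uparrow}K,\qquad \Diamond_K\le\Diamond_L\iff K\subseteq{\downarrow}L.$$
The implications from right to left are clear. For the converses, use (U) to separate a point of $L\setminus{\uparrow}K$ from $K$, or a point of $K\setminus{\downarrow}L$ from $L$. A convex set $K$ equals ${\uparrow}K\cap{\downarrow}K$. It follows that $e$ is injective in every case, and is an order isomorphism for $\mathbb V^c$.

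For $a\in CX$ and $0\le r<1$, the set $U=\{a>r\}$ is an open upset, and
$$\{K:\Box_Ka>r\}=[U],\qquad \{K:\Diamond_Ka>r\}=\langle U\rangle .$$
Conversely, for any open upset $U$,
$$[U]=\bigcup_a\{K:\Box_Ka>0\},\qquad \langle U\rangle=\bigcup_a\{K:\Diamond_Ka>0\},$$
where $a$ ranges over the members of $CX$ vanishing outside $U$. To see this, apply (U) with $D_0=X\setminus U$, taking $D_1$ to be $K$ or a single point of $K\cap U$, respectively.

So the subbasic sets coming from open upsets generate the same topology as the conditions $\lambda_Ka>r$. Dually, those coming from open downsets generate the same topology as the conditions $\lambda_Ka<r$. Hence $e$ is a homeomorphism for $\mathbb V^c$ and $\mathbb V$. For $\mathbb V$ either operator alone suffices, because $\Diamond_Ka=1-\Box_K(1-a)$.

For $\mathbb V^\uparrow$ and $\mathbb V^\downarrow$, we need the open upsets $\{q:q_j>r\}$ to generate the stably compact topology of $PX$. Let $p$ lie in an open upset $W$ of $PX$. Each $q\in PX\setminus W$ satisfies $p\not\le q$, so $q_j<r<p_j$ for some coordinate $j$ and some $r$. Finitely many of these conditions $q_j<r$ cover the compact set $PX\setminus W$. The corresponding conditions $q_j>r$ together define a neighbourhood of $p$ inside $W$. $\blacksquare$

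## 6. Proof of the theorem

By Lemma 4, a coalgebra $\gamma\colon X\to FX$ is the same thing as a morphism $X\to I^{\Lambda\times CX}$ with values in $PX$. Such a morphism is a family of coordinates
$$\lambda a\in CX,\qquad (\lambda a)(x)=\lambda_{\gamma(x)}a\qquad(\lambda\in\Lambda,\ a\in CX),$$
satisfying $E_\Lambda$ at every point $x$. So coalgebra structures on $X$ correspond bijectively to expansions of $CX$ to an algebra in $\mathcal A_\Lambda$.

Let $(X,\gamma)$ and $(Y,\gamma')$ be coalgebras, and let $f\colon X\to Y$ be a morphism of $\mathsf B$. The infimum of a monotone function over a set is unchanged by taking the upward or convex hull of the set. The supremum is unchanged by taking the downward or convex hull. Hence, for $\lambda\in\Lambda$ and $a\in CY$,
$$\lambda_{Ff(\gamma(x))}\,a=\bigl(\lambda(a\circ f)\bigr)(x),\qquad \lambda_{\gamma'(f(x))}\,a=\bigl((\lambda a)\circ f\bigr)(x).$$
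Since $e$ is injective, $Ff\circ\gamma=\gamma'\circ f$ holds iff $a\mapsto a\circ f$ preserves the operators in $\Lambda$.

The equivalence of Corollary 2 therefore lifts to an equivalence $\mathsf{CoAlg}(F)^{\mathrm{op}}\simeq\mathcal A_\Lambda$. Monadicity follows from (V). $\blacksquare$

## 7. Two complements

Neither of these is needed for the theorem.

**Finite axiomatisations.** Marra and Reggio [MR] for $\mathsf{CH}$, and Abbadini [A2] for $\mathsf{CompOrd}$, show that $X\mapsto CX$ is a dual equivalence with a variety having finitely many operations and equations. In both varieties $0,1,\wedge,\vee,\tau_0,\tau_1$ are terms. Section 6 applies unchanged with these varieties in place of $\mathcal A$. So each of the four categories $\mathsf{CoAlg}(F)^{\mathrm{op}}$ is equivalent to a variety with finitely many operations, of at most countable arity, and finitely many equations.

**Other comonadic functors.** As an intermediate step, [AD] shows that the composite $\mathsf{CoAlg}(F)\to\mathsf B\to\mathsf D$ is comonadic for every comonadic functor $\mathsf B\to\mathsf D$. This also follows from our proof.

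The forgetful functor $\mathcal A_\Lambda\to\mathcal A$ reflects isomorphisms and has a left adjoint, given by generators and relations. Its domain has coequalisers. By Beck's theorem [BW, Chapter 3], its composite with any monadic functor is monadic, provided that it preserves reflexive coequalisers.

To check this, let $p,q\colon A\rightrightarrows CX$ be a reflexive pair in $\mathcal A_\Lambda$. The pairs $(p(z),q(z))$ form a subalgebra of $(CX)^2$ containing the diagonal. So the equivalence relation $\sim$ that they generate respects all finitary operations, as one sees by changing one argument at a time.

Define $K$ from $\sim$ as in Lemma 1. Until its last line, the proof of that lemma uses only compatibility with finitary operations. Thus $a|_K=b|_K$ implies $a_n\sim a$ for all $n$. The last line then shows that the $\Sigma$-congruence generated by $\sim$ is agreement on $K$.

For such $a,b$ and $\lambda\in\Lambda$ we have $\lambda a_n\sim\lambda a$, so $\lambda a_n$ and $\lambda a$ agree on $K$. Also $\lambda a_n\to\lambda b$ uniformly, because infima and suprema are nonexpansive. Hence $\lambda a$ and $\lambda b$ agree on $K$. The generated $\Sigma$-congruence therefore respects $\Lambda$, so the coequalisers in $\mathcal A$ and $\mathcal A_\Lambda$ coincide.
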